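\documentclass{article}

\usepackage{natbib,amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Variable Attribution without Extrapolation: \\ True to the Model and True to the Data \\ or \\ What One More Model Buys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When features are dependent, explanations of a black box appear to face a choice. Marginal methods credit only the features the model uses, but they extrapolate. Conditional methods stay with the data, but they credit features the model ignores. This paper determines exactly when the choice can be avoided, and at what price. We ask for attributions that sum to the centered prediction, give nothing to ignored features, and are Lipschitz in the model under the data distribution. We show that (i) such a rule exists if and only if the Gibbs sampler of the features has a spectral gap; (ii) one rule, which equals SHAP for independent features, is the least sensitive to model error in every subpopulation at once; and (iii) its stability does not deteriorate with dimension for well-conditioned log-concave features, or for bounded-degree Markov random fields with a fixed gap. For every Gaussian copula, the best possible error inflation over all black boxes is exactly the variance inflation factor of linear regression. In contrast, Shapley values built on the generalized functional ANOVA can be exponentially unstable. Finally, a model for the conditional distributions of the features suffices to compute the rule, while the black box and a sample alone do not.
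\end{abstract}

\section{Introduction}

A fitted model is validated on data from one distribution, and an explanation of it ought to inherit that validation. \citet{hooker2021} showed that permute-and-predict diagnostics do not: with dependent features, they are driven by what the model does where there are few data. They recommend conditioning or re-learning instead. As they point out, this changes the estimand and lowers the importance of correlated features even in a linear model. They also find it harder to replace partial dependence plots.

The same difficulty divides the literature on SHAP values \citep{lundberg2017}. Marginal SHAP gives no credit to unused features \citep{janzing2020,sundararajan2020}, but it can be manipulated by altering the model away from the data \citep{slack2020}. Conditional SHAP \citep{aas2021,frye2021} avoids extrapolation, but credits unused features. \citet{chen2020} describe this as a choice between being ``true to the model'' and ``true to the data''. Our conclusion is that
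\begin{quotation}
{\em An attribution can be true to both exactly when the data distribution can be explored by resampling one feature at a time. For Gaussian copulas, it costs no more for an arbitrary black box than for a linear model.}
\end{quotation}

To make this precise, let $X=(X_1,\ldots,X_p)$ have a non-degenerate distribution $P$ on a product of standard Borel spaces. Norms and inner products are those of $L^2=L^2(P)$, and $L^2_0$ denotes the functions of mean zero. Define the orthogonal projections
\[
E_jf=E\{f(X)\mid X_{-j}\},\qquad D_j=I-E_j .
\]
Then $\|D_jf\|^2$ is the population leave-one-covariate-out (LOCO) importance under squared error \citep{lei2018}. We say that $f$ {\em ignores} feature $j$ if $D_jf=0$. An {\em attribution rule} is a collection of maps $\phi_j:L^2\to L^2$, not necessarily linear, where $\phi_jf(x)$ is the credit given to feature $j$ at $x$. We consider three requirements.
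\begin{description}
\item[Completeness] The attributions account for the prediction: $\sum_j\phi_jf=f-Ef$.

\item[Faithfulness] If $f$ ignores $j$ then $\phi_jf=0$. This is the dummy axiom, and it expresses truth to the model. A faithful rule is {\em strongly faithful} if $\phi_j(f+h)=\phi_jf$ whenever $h$ ignores $j$, in the spirit of \citet{young1985}. For linear rules the two notions agree.

\item[Stability] There are finite constants such that, for all $f$ and $f'$,
\[
\|\phi_jf-\phi_jf'\|\le K_j\|f-f'\|,\qquad
\sum_{j}\|\phi_jf-\phi_jf'\|^2\le K^2\|f-f'\|^2 .
\]
We use $K_j$ and $K$ for the smallest such constants. If $f$ is the regression function and $f'$ an estimate, $\|f-f'\|^2$ is the excess test error. Stability therefore says that any learner that predicts well is explained well, however it extrapolates.
\end{description}

This formalization of truth to the data is due to \citet{miroshnikov2021}. They proved that conditional SHAP is stable and that marginal SHAP need not be, and they reconciled the two for mutually independent groups of features. \citet{yeh2022} and \citet{taufiq2023} gain robustness by reweighting or restricting the value function, and \citet{borgonovo2026} restrict the perturbations used for global importance. Integrated gradients \citep{sundararajan2017} have been taken along the paths of generative models \citep{zhang2026}. Another approach defines Shapley values through the generalized functional ANOVA of \citet{hooker2007}; see \citet{ferrere2026}. We know of no earlier characterization of when the three requirements are compatible, and no earlier determination of the best constants.

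The form of our rule has a precedent in game theory. \citet{stern2019} split a cooperative game among its players by solving a Poisson equation on a weighted graph of coalitions, and \citet{lim2021} wrote the solution as an expected sum along a Markov chain. We apply their construction to the feature distribution itself, with no coalitions. The contribution here is to prove that it succeeds whenever any rule does, that it is uniquely optimal, and that its stability is free of the dimension.

Section \ref{sec:example} shows how the natural candidates fail. Section \ref{sec:rule} gives the characterization and the optimal rule, and Section \ref{sec:price} computes the price of dependence. Section \ref{sec:alt} derives importance scores and effect plots, and Section \ref{sec:model} concerns the additional model. Proofs are in the appendix.

\section{A Simple Example} \label{sec:example}

Let $Z_1,Z_2$ be jointly standard normal with correlation $0<|\rho|<1$. Up to marginal transformations, this is the correlated pair in the simulations of \citet{hooker2021}.

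For $f=z_1$, conditional SHAP gives the second feature credit $\rho z_2/2$, so it is not faithful. Now let $f_t$ be the indicator of $[t,t+1]\times[0,1]$. As $t\to\infty$,
\[
\|f_t\|^2=\exp\left\{-\frac{t^2}{2(1-\rho^2)}+O(t)\right\}.
\]
Its partial dependence functions on $z_1$ and $z_2$ have squared norms $\exp\{-t^2/2+O(t)\}$ and $\exp\{-t^2+O(t)\}$. The first of these dominates the marginal SHAP value. Thus neither partial dependence nor marginal SHAP is stable at any non-zero correlation.

Two repairs suggest themselves. The first is to find a better way of removing features. A {\em faithful removal scheme} is a family of linear maps $v_S$ on $L^2$, for $S\subseteq\{1,\ldots,p\}$, such that $v_Sf$ is a function of $x_S$, $v_{\{1,\ldots,p\}}f=f$, and $v_{S\cup\{j\}}f=v_Sf$ whenever $f$ ignores $j$.

The second is the generalized functional ANOVA $f=\sum_Uf_U(x_U)$, in which each $f_U$ is orthogonal to all functions of a proper subset of $x_U$. It gives the attributions $\sum_{U\ni j}f_U/|U|$. Both repairs break down as the dimension grows.

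\begin{theorem} \label{thm:fail}
\begin{enumerate}
\item Let the features form $k$ independent copies of $(Z_1,Z_2)$. Every faithful removal scheme has a set $S$ with $\|v_S\|^2\ge(1-\rho^2)^{-k}$.
\item There are a non-singular Gaussian distribution on $\mathbb{R}^3$ and $c>0$ with the following property. If the features form $k$ independent copies of it, with $k$ even, and one further independent normal feature, then the generalized functional ANOVA attributions have $K^2\ge c\,(3/2)^k$.
\end{enumerate}
\end{theorem}

The correlation matrices in both designs have condition numbers that do not depend on $k$. We will see that in both, the three requirements can be met with $K$ bounded.

\section{Attribution without Extrapolation} \label{sec:rule}

Let $L=\sum_jD_j$. This operator describes the Gibbs sampler in which each feature is resampled from its conditional distribution at rate one: the transition operator over time $t$ is $e^{-tL}$. The {\em relaxation time}, or reciprocal of the spectral gap, is
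\begin{equation} \label{eq:tau}
\tau=\sup_{\var f>0}\ \frac{\var f}{\sum_j\|D_jf\|^2}.
\end{equation}
When $\tau<\infty$, $L$ is invertible on $L^2_0$ and we define the {\em Gibbs attribution}
\begin{equation} \label{eq:rule}
G_jf=L^{-1}D_jf=\int_0^\infty e^{-tL}D_jf\,dt .
\end{equation}
In words, we start the sampler at the point $x$ to be explained. Each time feature $j$ is resampled, we credit it with the resulting fall in the prediction. Then $G_jf(x)$ is the expected total in the long run. If $x$ is drawn from $P$, so is every point at which $f$ is evaluated.

\begin{theorem} \label{thm:exist}
A complete, faithful and stable rule exists if and only if $\tau<\infty$, and every such rule has $\sum_jK_j^2\ge\tau$. When $\tau<\infty$, the Gibbs attribution is such a rule, with $K_j^2\le\tau$ for each $j$. Moreover,
\begin{enumerate}
\item $G_jf=0$ if and only if $f$ ignores $j$;
\item if $f=\sum_jf_j(x_j)$ with each $f_j\in L^2$, then $G_jf=f_j-Ef_j$;
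\item if the features are independent, $G_jf$ is the SHAP value.
\end{enumerate}
\end{theorem}

For a distribution with finite support, $\tau<\infty$ exactly when any two possible records can be joined by changing one feature at a time through possible records. Structural zeros are therefore allowed. In the example of gender and pregnancy in \citet{hooker2021}, the three occurring combinations are connected and the fourth is never evaluated. A duplicated feature gives $\tau=\infty$.

Many rules may satisfy the three requirements, so we next compare them. For $w\in L^2_0$, let $s_j(w)$ be the Lipschitz constant of $f\mapsto\ip{w}{\phi_jf}$. If $w=1_A/P(A)-1$, this measures how far model error can move the centered average attribution in a subpopulation $A$.

To include distributions with $\tau=\infty$, we allow a rule to leave a remainder $\phi_0f=f-Ef-\sum_{j=1}^p\phi_jf$, and define $s_0(w)$ in the same way.

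\begin{theorem} \label{thm:opt}
For any $P$, any $\lambda>0$, any faithful rule and any $w\in L^2_0$,
\begin{equation} \label{eq:opt}
\frac{s_0(w)^2}{\lambda}+\sum_{j=1}^ps_j(w)^2\ \ge\ \ip{w}{(\lambda+L)^{-1}w}.
\end{equation}
The rule $\phi_j=(\lambda+L)^{-1}D_j$ attains equality for every $w$. It is the only strongly faithful rule with values in $L^2_0$ that does so.

If $\tau<\infty$, the same statements hold among complete rules with $\lambda=0$ and the first term omitted. The optimal rule is then the Gibbs attribution.
\end{theorem}

This is an analogue of the Gauss--Markov theorem, and of Thomson's principle for electrical networks. Suppose that $y=f(x)+\epsilon$ with noise variance $\sigma^2$ and that the rule is linear and stable. Then $N^{-1}\sum_iy_i\,(\phi_j^*w)(x_i)$ is unbiased for $\ip{w}{\phi_jf}$, and the noise contributes $\sigma^2s_j(w)^2/N$ to its variance. The Gibbs attribution minimizes the total of these contributions in every subpopulation.

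The theorem assumes neither linearity nor symmetry. In particular, for independent features it characterizes SHAP by a statistical property.

\section{The Price of Dependence} \label{sec:price}

Theorem \ref{thm:exist} gives only $K^2\le p\tau$. We now remove the dimension from this bound and find the best constants. Our definitions are unchanged by invertible transformations of individual features, so each result below also holds after such transformations.

For a linear model with correlation matrix $R$, the cost of collinearity is measured by the variance inflation factors $(R^{-1})_{jj}$ and by $1/\lambda_{\min}(R)$. The same numbers turn out to govern all of $L^2$.

\begin{theorem} \label{thm:vif}
\begin{enumerate}
\item Let $P$ have density $e^{-V}$ on $\mathbb{R}^p$, with $V$ smooth and $\nabla^2V$ positive definite. Let $R(x)$ be the correlation matrix corresponding to the covariance matrix $\{\nabla^2V(x)\}^{-1}$, and suppose $\inf_x\lambda_{\min}(R(x))>0$. Then there is a linear, complete and faithful rule with
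\[
K_j^2\le\sup_x\,(R(x)^{-1})_{jj},\qquad K^2\le\sup_x\,1/\lambda_{\min}(R(x)).
\]
\item Let $P=N(0,R)$ for a non-singular correlation matrix $R$. Every complete and faithful rule has $K_j^2\ge(R^{-1})_{jj}$. If it is strongly faithful, it also has $K^2\ge1/\lambda_{\min}(R)$.
\item All the bounds in part 2 are attained by the rule defined on polynomials by
\begin{equation} \label{eq:rot}
\psi_jf(z)=E\int_0^{\pi/2}\partial_jf(z\cos t+Z'\sin t)\,(z_j\sin t-Z_j'\cos t)\,dt,
\end{equation}
with $Z'\sim P$, and extended to $L^2$ by continuity.
\end{enumerate}
\end{theorem}

Rule \eqref{eq:rot} is integrated gradients along the rotation used by Maurey and Pisier to prove Gaussian concentration \citep{pisier1986}. Although it is written with derivatives, it is controlled by the values of $f$ alone. Since $Z'$ can be another observation, it requires no model for the features beyond their normal scores.

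The rules in Theorem \ref{thm:vif} need continuous features and do not generally reduce to SHAP under independence. We next obtain dimension-free bounds for the Gibbs attribution itself. The difficulty is that the projections $D_j$ do not commute, and $p^2$ pairs of them contribute.

Write $V_{ij}=\partial_i\partial_jV$ and $E_{ij}=E(\,\cdot\mid X_{-\{i,j\}})$. Let $r$ be the matrix with zero diagonal and entries $r_{ij}=\|E_iE_j-E_{ij}\|$. These are the maximal correlations of pairs of features given the rest.

\begin{theorem} \label{thm:dim}
The Gibbs attribution satisfies the following bounds whenever $\tau<\infty$.
\begin{enumerate}
\item If $P$ has density $e^{-V}$ with $V$ smooth, $V_{jj}\ge1$ for all $j$, and $\|\nabla^2V\|_{\rm op}\le M$ everywhere, then
\[
K^2\le6M^2\tau .
\]
The condition $I\preceq\nabla^2V\preceq MI$ implies $\tau\le M$, and so $K^2\le6M^3$.
\item For any $P$, $K^2\le(1+\|r\|_{\rm op})\tau$. For a Markov random field of maximum degree $\Delta$, this gives $K^2\le(1+\Delta)\tau$.
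\item If $P=N(0,R)$ is non-singular and its conditional independence graph has no cycles, then $K_j^2=(R^{-1})_{jj}$ and $K^2=1/\lambda_{\min}(R)$.
\end{enumerate}
\end{theorem}

The first bound requires neither convexity nor sparsity. The auxiliary inequality $\tau\le M$ is known \citep{ascolani2024}; we include a short proof. Part 3 covers the correlated pair and the autoregressive design of \citet{hooker2021}.

\section{Variable Importance and Partial Dependence Alternatives} \label{sec:alt}

Global summaries follow directly from \eqref{eq:rule}. Define
\[
\mbox{VI}^G_j(f)=2\|G_jf\|^2,\qquad \mbox{PD}^G_jf(x_j)=E(G_jf\mid X_j=x_j).
\]
By Theorem \ref{thm:exist}, $\mbox{VI}^G_j$ vanishes exactly when the LOCO importance does. For an additive regression function it equals $2\var f_j(X_j)$, which is the population permutation importance under squared error. It is thus free, in additive models, of the distortion by correlation discussed in \citet{verdinelli2024}. Likewise, $\mbox{PD}^G_j$ is the centered partial dependence function if $f$ is additive or the features are independent.

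For any estimate $\hat f$, the triangle and Jensen inequalities give
\begin{align*}
\sum_j\left\{\mbox{VI}^G_j(\hat f)^{1/2}-\mbox{VI}^G_j(f)^{1/2}\right\}^2&\le2K^2\|\hat f-f\|^2,\\
\sum_j\|\mbox{PD}^G_j\hat f-\mbox{PD}^G_jf\|^2&\le K^2\|\hat f-f\|^2 .
\end{align*}
In the main simulation of \citet{hooker2021}, $\rho=0.9$ and so $K^2=10$. The targets are the coefficient ordering and the straight lines that they use as the truth. The total squared error of all ten effect plots is at most ten times the excess test error, for a random forest, a neural network or any other learner.

\section{One More Model} \label{sec:model}

In practice $P$ is unknown. Let $Q_j(\cdot\mid x_{-j})$ estimate the conditional distribution $P_j(\cdot\mid x_{-j})$ of feature $j$. The $Q_j$ need not be compatible with any joint distribution. We measure their error by the excess log loss
\[
\delta=\sum_jE\,\mbox{KL}\{P_j(\cdot\mid X_{-j})\,\|\,Q_j(\cdot\mid X_{-j})\},
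\]
which, like test error, is an average under $P$.

Run the sampler from $x$ for time $T$, using $Q_j$ in place of $P_j$. Let $A_j$ be the sum of $\hat f(\mbox{before})-\hat f(\mbox{after})$ over the updates of feature $j$, and let $\hat G_j(x)$ be its average over $m$ independent runs. This produces all $p$ attributions from $1+mpT$ model evaluations on average. A feature absent from $\hat f$ receives exactly zero, whatever the $Q_j$ are.

\begin{theorem} \label{thm:suff}
Let $\tau<\infty$ and $T\ge1$. Fix the $Q_j$ and a model $\hat f$ with values in an interval of length $B$. For any $f\in L^2$ and $X\sim P$,
\begin{align*}
\left[E\{\hat G_j(X)-G_jf(X)\}^2\right]^{1/2}\le{}& K_j\|\hat f-f\|+K_jBe^{-T/\tau}\\
&+\sqrt2\,BT\left(2\sqrt{\delta T}+m^{-1/2}\right).
\end{align*}
\end{theorem}

Here $K_j\le\sqrt\tau$, so the dimension enters only through $\tau$ and $\delta$. Apart from boundedness of $\hat f$, nothing is assumed about either fitted model away from the data.

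Some structural knowledge of $P$ is also necessary. This remains so when the regression function is known everywhere and the maximal correlation between features is close to zero.

\begin{theorem} \label{thm:nec}
Let $q\ge4$ be a power of two. There are a function $f$ of two features, each with $4q$ levels, and families of distributions $\mathcal{P}_1,\mathcal{P}_2$ such that
\begin{enumerate}
\item every member has uniform marginals, maximal correlation at most $q^{-1/2}$, $\tau\le2$, $Ef=0$ and $\var f=1$;
\item every complete and faithful rule gives attributions $(f,0)$ under $\mathcal{P}_1$ and $(0,f)$ under $\mathcal{P}_2$, and the LOCO importances are $(1,0)$ and $(0,1)$;
\item any procedure that knows $f$ and sees $N$ independent observations picks the wrong family with probability at least $1/2-N^2/(2q)$ under some member.
\end{enumerate}
\end{theorem}

This is in the spirit of the hardness theorem of \citet{shah2020} for conditional independence, with the additional feature that $f$ is fixed and given. It provides a formal version of the assertion of \citet{hooker2021} that variable importance is not free.

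\section{Conclusions}

Whether an attribution can be both faithful and stable is decided by one number, the relaxation time of the Gibbs sampler. When it is finite, the Gibbs attribution meets both requirements with the least sensitivity to model error. When it is infinite, no complete rule meets them, and Theorem \ref{thm:opt} gives the best trade-off with an unexplained remainder. For Gaussian copulas, the flexibility of the learner adds nothing to the classical cost of collinearity.

These results have limits. The way an interaction is shared depends on $P$, and may vary with the value of a correlated feature that itself receives no credit. We make no causal claim, and do not claim that the rule preserves monotonicity. Well-separated clusters can make $\tau$ very large, although Theorem \ref{thm:exist} shows that every complete and faithful rule then suffers. Finally, we have not shown that the power of $M$ in Theorem \ref{thm:dim} is sharp, or that the Gibbs attribution attains the constants of Theorem \ref{thm:vif} for every Gaussian distribution.

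\begin{thebibliography}{99}

\bibitem[Aas et al.(2021)]{aas2021}
Aas, K., M. Jullum, and A. L{\o}land (2021). Explaining individual predictions when features are dependent. {\em Artificial Intelligence 298}, 103502.

\bibitem[Ascolani et al.(2024)]{ascolani2024}
Ascolani, F., H. Lavenant, and G. Zanella (2024). Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.

\bibitem[Bakry et al.(2014)]{bakry2014}
Bakry, D., I. Gentil, and M. Ledoux (2014). {\em Analysis and Geometry of Markov Diffusion Operators}. Springer.

\bibitem[Borgonovo et al.(2026)]{borgonovo2026}
Borgonovo, E., F. Cappelli, X. Lu, E. Plischke, and C. Rudin (2026). Trustworthy feature importance avoids unrestricted permutations. arXiv:2604.11253.

\bibitem[Chen et al.(2020)]{chen2020}
Chen, H., J. Janizek, S. Lundberg, and S.-I. Lee (2020). True to the model or true to the data? arXiv:2006.16234.

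\bibitem[Deutsch(1995)]{deutsch1995}
Deutsch, F. (1995). The angle between subspaces of a Hilbert space. In {\em Approximation Theory, Wavelets and Applications}, 107--130. Kluwer.

\bibitem[Ferrere et al.(2026)]{ferrere2026}
Ferrere, B., N. Bousquet, F. Gamboa, J.-M. Loubes, and J. Mur\'e (2026). Exact functional ANOVA decomposition for categorical inputs models. arXiv:2603.02673.

\bibitem[Frye et al.(2021)]{frye2021}
Frye, C., D. de Mijolla, T. Begley, L. Cowton, M. Stanley, and I. Feige (2021). Shapley explainability on the data manifold. In {\em ICLR}.

\bibitem[Hooker(2007)]{hooker2007}
Hooker, G. (2007). Generalized functional ANOVA diagnostics for high-dimensional functions of dependent variables. {\em J. Comput. Graph. Statist. 16}, 709--732.

\bibitem[Hooker et al.(2021)]{hooker2021}
Hooker, G., L. Mentch, and S. Zhou (2021). Unrestricted permutation forces extrapolation. {\em Statistics and Computing 31}, 82. arXiv:1905.03151.

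\bibitem[Janzing et al.(2020)]{janzing2020}
Janzing, D., L. Minorics, and P. Bl\"obaum (2020). Feature relevance quantification in explainable AI: A causal problem. In {\em AISTATS}.

\bibitem[Lei et al.(2018)]{lei2018}
Lei, J., M. G'Sell, A. Rinaldo, R. Tibshirani, and L. Wasserman (2018). Distribution-free predictive inference for regression. {\em J. Amer. Statist. Assoc. 113}, 1094--1111.

\bibitem[Lim(2021)]{lim2021}
Lim, T. (2021). Hodge theoretic reward allocation for generalized cooperative games on graphs. arXiv:2107.10510.

\bibitem[Lundberg and Lee(2017)]{lundberg2017}
Lundberg, S. and S.-I. Lee (2017). A unified approach to interpreting model predictions. In {\em NeurIPS}.

\bibitem[Miroshnikov et al.(2021)]{miroshnikov2021}
Miroshnikov, A., K. Kotsiopoulos, K. Filom, and A. Ravi Kannan (2021). Stability theory of game-theoretic group feature explanations for machine learning models. arXiv:2102.10878.

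\bibitem[Pisier(1986)]{pisier1986}
Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. {\em Lecture Notes in Mathematics 1206}, 167--241.

\bibitem[Shah and Peters(2020)]{shah2020}
Shah, R. and J. Peters (2020). The hardness of conditional independence testing and the generalised covariance measure. {\em Ann. Statist. 48}, 1514--1538.

\bibitem[Slack et al.(2020)]{slack2020}
Slack, D., S. Hilgard, E. Jia, S. Singh, and H. Lakkaraju (2020). Fooling LIME and SHAP. In {\em AIES}.

\bibitem[Stern and Tettenhorst(2019)]{stern2019}
Stern, A. and A. Tettenhorst (2019). Hodge decomposition and the Shapley value of a cooperative game. {\em Games and Economic Behavior 113}, 186--198.

\bibitem[Sundararajan and Najmi(2020)]{sundararajan2020}
Sundararajan, M. and A. Najmi (2020). The many Shapley values for model explanation. In {\em ICML}.

\bibitem[Sundararajan et al.(2017)]{sundararajan2017}
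Sundararajan, M., A. Taly, and Q. Yan (2017). Axiomatic attribution for deep networks. In {\em ICML}.

\bibitem[Taufiq et al.(2023)]{taufiq2023}
Taufiq, M., P. Bl\"obaum, and L. Minorics (2023). Manifold restricted interventional Shapley values. In {\em AISTATS}.

\bibitem[Verdinelli and Wasserman(2024)]{verdinelli2024}
Verdinelli, I. and L. Wasserman (2024). Feature importance: A closer look at Shapley values and LOCO. {\em Statistical Science 39}, 623--636.

\bibitem[Yeh et al.(2022)]{yeh2022}
Yeh, C.-K., K.-Y. Lee, F. Liu, and P. Ravikumar (2022). Threading the needle of on and off-manifold value functions for Shapley explanations. In {\em AISTATS}.

\bibitem[Young(1985)]{young1985}
Young, H. P. (1985). Monotonic solutions of cooperative games. {\em Internat. J. Game Theory 14}, 65--72.

\bibitem[Zhang et al.(2026)]{zhang2026}
Zhang, C., L. Zhu, M. Lin, and L. You (2026). From baselines to transport geodesics: Axiomatic attribution via optimal generative flows. arXiv:2603.05093.

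\end{thebibliography}

\appendix

\section{Proofs of Results}

\noindent{\bf Proof of Theorem \ref{thm:fail}:} For part 1, call the pairs $(x_i,y_i)$, let $S$ consist of all the $x_i$, and take $f=\prod_i(x_i-\rho y_i)$. Then $\|f\|^2=(1-\rho^2)^k$. Expand $f$ into monomials. The monomial $\prod_ix_i$ ignores every $y_i$, so $v_S$ fixes it. Every other monomial ignores some $x_i$. Its image under $v_S$ is then a function of the remaining $x$'s, and so is orthogonal to $\prod_ix_i$. Hence $\|v_Sf\|\ge1$.

For part 2, let $z_1,z_2,\xi$ be independent standard normals and put
\[
z_3=\gamma(z_1+z_2)/\sqrt2+\sqrt{1-\gamma^2}\,\xi,\qquad \gamma^2=0.99 .
\]
The function $h_1=z_3^2-(z_1^2+z_2^2)/2$ is a sum of centered main effects, and $h_2=-z_1z_2$ is a pure interaction. We have $\|h_1\|^2=3-2\gamma^2$, $\ip{h_1}{h_2}=-\gamma^2$ and $\|h_2\|^2=1$. For $h^{(s)}=sh_1+s^2h_2$, this gives $\|h^{(1)}\|^2=0.04$ and $\|h^{(1/2)}\|^2=0.07$.

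Let $x_0$ be the extra standard normal feature and take $f=x_0\prod_{b=1}^kh^{(1)}_b$, with one factor for each triple. By independence, the products of the components of the factors are the generalized functional ANOVA components of $f$. Since $1/|U|=\int_0^1s^{|U|-1}ds$, the attribution to $x_0$ is $x_0\int_0^1\prod_bh_b^{(s)}ds$. Its squared norm divided by $\|f\|^2$ is
\[
\int_0^1\!\!\int_0^1\left(\ip{h^{(s)}}{h^{(t)}}/0.04\right)^kds\,dt .
\]
The integrand is non-negative because $k$ is even, and it exceeds $(3/2)^k$ on a fixed neighborhood of $(1/2,1/2)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:exist}:} A faithful rule has $\phi_jE_jf=0$, so $\|\phi_jf\|\le K_j\|D_jf\|$. Completeness and Cauchy--Schwarz give
\[
\var f\le\Big(\sum_jK_j^2\Big)\sum_j\|D_jf\|^2 ,
\]
so $\tau\le\sum_jK_j^2$.

Conversely, if $\tau<\infty$ then $\tau^{-1}I\preceq L\preceq pI$ on $L^2_0$. We have $\sum_jG_jf=L^{-1}Lf=f-Ef$. Part 1 holds because $L^{-1}$ is injective. For $w\in L^2_0$ the adjoint is $G_j^*w=D_jL^{-1}w$, and
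\begin{equation} \label{eq:energy}
\sum_j\|D_jL^{-1}w\|^2=\ip{w}{L^{-1}w}\le\tau\|w\|^2 .
\end{equation}
Hence $K_j^2\le\tau$.

A function of $x_j$ alone ignores all other features, so completeness and linearity give part 2. Under independence, the Hoeffding components satisfy $D_jf_U=1(j\in U)f_U$ and $Lf_U=|U|f_U$. Thus $G_jf=\sum_{U\ni j}f_U/|U|$. This is the Shapley value of the game $S\mapsto E(f\mid X_S)=\sum_{U\subseteq S}f_U$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:opt}:} Fix $w\ne0$, let $g=(\lambda+L)^{-1}w\in L^2_0$, and write $\ell_j(f)=\ip{w}{\phi_jf}$ and $s_j=s_j(w)$. We may assume that all $s_j$ are finite. Note that
\[
\ip{w}{g}=\lambda\|g\|^2+\sum_{j\ge1}\|D_jg\|^2 .
\]
Faithfulness gives $\ell_j(E_jf)=0$ for $j\ge1$, and $\ell_0(0)=0$. So for any real $t\neq0$,
\begin{align}
\ip{w}{g}=\sum_{j=0}^p\frac{\ell_j(tg)}{t}&\le s_0\|g\|+\sum_{j\ge1}s_j\|D_jg\| \nonumber\\
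&\le\Big(\frac{s_0^2}{\lambda}+\sum_{j\ge1}s_j^2\Big)^{1/2}\ip{w}{g}^{1/2}. \label{eq:chain}
\end{align}
This proves \eqref{eq:opt}. For the stated rule, $\ell_j(f)=\ip{D_jg}{f}$ and $\ell_0(f)=\lambda\ip{g}{f}$. Then $s_j=\|D_jg\|$ and $s_0=\lambda\|g\|$, and equality holds.

Now suppose that a strongly faithful rule attains equality. Both steps in \eqref{eq:chain} are then equalities. For $j\ge1$, the second forces $s_j=\|D_jg\|$, and the first then forces $\ell_j(tg)=ts_j^2$ for all $t$. Strong faithfulness gives $\ell_j(tD_jg)=ts_j^2$.

If $s_j=0$ then $\ell_j=0$. Otherwise put $e=D_jg/s_j$, so that $\|e\|=1$ and $\ell_j(te)=ts_j$. For any $f$ and $t>0$, the Lipschitz property gives
\[
s_j(t-\|f-te\|)\le\ell_j(f)\le s_j(\|f+te\|-t).
\]
Both bounds tend to $s_j\ip{e}{f}$ as $t\to\infty$. In either case
\[
\ip{w}{\phi_jf}=\ip{D_jg}{f}=\ip{w}{(\lambda+L)^{-1}D_jf}.
\]
Since $w\in L^2_0$ is arbitrary, this identifies $\phi_jf\in L^2_0$. For complete rules and $\lambda=0$, delete the terms with $j=0$ throughout. \qed

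\medskip
\noindent{\bf Proof of Theorem \ref{thm:vif}:} {\em Part 1.} Let $\partial_j^*=-\partial_j+\partial_jV$ be the adjoint of $\partial_j$, and put $\cL_j=\partial_j^*\partial_j$ and $\cL=\sum_j\cL_j$. The relation $\partial_i\partial_j^*=\partial_j^*\partial_i+V_{ij}$ gives the classical Bochner identity: for smooth compactly supported $u=(u_1,\ldots,u_p)$,
\begin{equation} \label{eq:bochner}
\Big\|\sum_j\partial_j^*u_j\Big\|^2=E\,u^T\nabla^2V\,u+\sum_{i,j}\ip{\partial_iu_j}{\partial_ju_i}.
\end{equation}
In particular, $\|\cL g\|^2=E\,\nabla g^T\nabla^2V\,\nabla g+E|\nabla^2g|_F^2$.

Let $\Sigma=(\nabla^2V)^{-1}$ and $\Lambda=\sup_x1/\lambda_{\min}(R(x))\ge1$. Take $g_1,\ldots,g_p\in C_c^\infty$ and $u_j=\partial_jg_j$. By the definition of $\Lambda$ and then Cauchy--Schwarz, at each point
\[
u^T\nabla^2V\,u\le\Lambda\sum_j\frac{(\partial_jg_j)^2}{\Sigma_{jj}}\le\Lambda\sum_j\nabla g_j^T\nabla^2V\,\nabla g_j .
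\]
Also $\sum_{i,j}\partial_iu_j\,\partial_ju_i\le\sum_{i,j}(\partial_iu_j)^2\le\sum_j|\nabla^2g_j|_F^2$. Therefore
\begin{equation} \label{eq:riesz}
\Big\|\sum_j\cL_jg_j\Big\|^2\le\Lambda\sum_j\|\cL g_j\|^2 .
\end{equation}
If only $g_j$ is non-zero, the same argument replaces $\Lambda$ by $\sup_xV_{jj}\Sigma_{jj}=\sup_x(R(x)^{-1})_{jj}$.

The operator $\cL$ is essentially self-adjoint on $C_c^\infty(\mathbb{R}^p)$ \citep[Section 3.2]{bakry2014}, and its kernel consists of the constants. So $\cL C_c^\infty$ is dense in $L^2_0$. By \eqref{eq:riesz}, the map $(\cL g_j)_j\mapsto\sum_j\cL_jg_j$ extends to a bounded map from $(L^2_0)^p$ to $L^2$. Let $(\phi_j)_j$ be its adjoint. It has the stated norms, and $\ip{\phi_jf}{\cL g}=\ip{f}{\cL_jg}$. Summing over $j$ shows that it is complete. It is faithful because $E_j\cL_jg=0$.

{\em Part 2.} Completeness and faithfulness force $\phi_jZ_j=Z_j$ and $\phi_jE_jZ_j=0$, while $\|D_jZ_j\|^2=1/(R^{-1})_{jj}$. This gives the first bound. A strongly faithful rule has $\phi_j(\beta^TZ)=\phi_j(\beta_jZ_j)=\beta_jZ_j$. So $K^2\ge|\beta|^2/\beta^TR\beta$ for every $\beta\neq0$.

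{\em Part 3.} For polynomials, \eqref{eq:rot} is complete by the chain rule, and it vanishes if $f$ does not involve $z_j$. Define Hermite polynomials by
\[
e_a(z)=\exp(a^Tz-a^TRa/2)=\sum_\alpha a^\alpha H_\alpha(z)/\alpha!\,.
\]
Integrating out $Z'$ and substituting $s=\cos t$,
\[
\psi_je_a(z)=\int_0^1a_j\{z_j-s(Ra)_j\}e_{sa}(z)\,ds=\int_0^1a_j\frac{\partial e_b(z)}{\partial b_j}\Big|_{b=sa}ds .
\]
Comparing coefficients gives $\psi_jH_\alpha=(\alpha_j/|\alpha|)H_\alpha$ for $\alpha\ne0$.

For a symmetric $k$-tensor $F$, let $H[F]=\sum F_{i_1\ldots i_k}H_{\alpha(i_1,\ldots,i_k)}$, where $\alpha$ counts the occurrences of each index. Since $\ip{e_a}{e_b}=\exp(a^TRb)$, different degrees are orthogonal and $\|H[F]\|^2=k!\,F^TR^{\otimes k}F$.

Let $\Pi_j$ be the matrix whose only non-zero entry is a one in position $(j,j)$. Then $\psi_j$ acts on $F$ as the average, over the $k$ tensor positions, of $\Pi_j$ applied in that position. By convexity, the symmetry of $F$, and $\Pi_jR\Pi_j=\Pi_j$,
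\[
\|\psi_jH[F]\|^2\le k!\,F^T(\Pi_j\otimes R^{\otimes(k-1)})F .
\]
Both bounds now follow from $\Pi_j\preceq(R^{-1})_{jj}R$ and $\sum_j\Pi_j=I\preceq R/\lambda_{\min}(R)$. Polynomials are dense in $L^2$, and polynomials in $z_{-j}$ are dense in the kernel of $D_j$. The extension is therefore complete and faithful. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:dim}:} By duality, $K^2$ is the smallest constant such that
\begin{equation} \label{eq:dual}
\Big\|\sum_iD_ig_i\Big\|^2\le K^2\sum_i\|Lg_i\|^2\qquad\mbox{for all }g_1,\ldots,g_p\in L^2_0 .
\end{equation}
Put $d_{ij}=\|D_jg_i\|$, $\alpha^2=\sum_id_{ii}^2$ and $\beta^2=\sum_{i\ne j}d_{ij}^2$. By \eqref{eq:energy},
\begin{equation} \label{eq:ab}
\alpha^2+\beta^2\le\tau\sum_i\|Lg_i\|^2 .
\end{equation}

{\em Part 1.} We show that $\ip{D_ig_i}{D_jg_j}$ is a term of a quadratic form in $\nabla^2V$, up to errors that can be summed over all pairs.

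Let $J_iv$ be the antiderivative of $v$ in $x_i$ with $E_iJ_iv=0$. Since $V_{ii}\ge1$, each conditional distribution satisfies the Poincar\'e inequality with constant one \citep[Section 4.8]{bakry2014}. Thus $\|J_i\|\le1$. We have $J_i\partial_i=D_i$, and by Fubini's theorem the adjoint is
\[
J_i^*g=e^{V}\int_{x_i}^\infty(D_ig)\,e^{-V},\qquad\|J_i^*g\|\le\|D_ig\|,
\]
where the integral is over the $i$th coordinate.

Fix $i\ne j$ and a smooth compactly supported function $a$ of $x_{-j}$. Let $u=J_i^*a$ and $U=ue^{-V}$, so that $\partial_iU=-(D_ia)e^{-V}$. Differentiate $U$ under the integral and integrate by parts in the $i$th coordinate. This gives
\[
e^{-V}\partial_ju=\partial_jU+U\partial_jV=-\int_{x_i}^\infty(\partial_jE_ia+V_{ij}u)\,e^{-V}.
\]
These steps are valid because $\partial_jV$ grows at most linearly, while $e^{-V}$ and $U$ have Gaussian decay in $x_i$, locally uniformly in the other coordinates. In the same way,
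\[
\partial_jE_ia=-E_i\{(D_ia)\,\partial_jV\}=-E_i(V_{ij}u).
\]
Combining the two displays gives $\partial_ju=-J_i^*(V_{ij}u)$.

Define the bounded operator $W_{ij}g=V_{ij}\,J_i^*E_jg$. Apply $J_j$ to the last two identities, and use $D_jE_j=0$ and the density of such $a$ in the range of $E_j$. We obtain
\begin{equation} \label{eq:comm}
D_jD_iE_j=J_jE_iW_{ij},\qquad D_jJ_i^*E_j=-J_jJ_i^*W_{ij}.
\end{equation}

Now set $u_i=J_i^*g_i$, $c_{ij}=\|V_{ij}u_i\|$ and $b_{ij}=\|W_{ij}g_i\|$. Since
\begin{equation} \label{eq:W}
W_{ij}g_i=V_{ij}u_i-V_{ij}J_i^*D_jg_i ,
\end{equation}
we have $b_{ij}\le c_{ij}+Md_{ij}$. Writing $g_i=D_jg_i+E_jg_i$ and using \eqref{eq:comm},
\[
\|D_jD_ig_i\|\le d_{ij}+b_{ij},\qquad\|D_ju_i\|\le d_{ij}+b_{ij}.
\]
Next write $g_j=D_ig_j+E_ig_j$, and use \eqref{eq:comm} and \eqref{eq:W} with $i$ and $j$ exchanged:
\begin{align*}
\ip{D_ig_i}{D_jg_j}&=\ip{D_jD_ig_i}{D_ig_j}+\ip{E_ju_i}{W_{ji}g_j}\\
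&=\ip{D_jD_ig_i}{D_ig_j}-\ip{D_ju_i}{W_{ji}g_j}\\
&\qquad+\ip{u_i}{V_{ij}u_j}-\ip{V_{ij}u_i}{J_j^*D_ig_j}\\
&\le\ip{u_i}{V_{ij}u_j}+(d_{ij}+b_{ij})(d_{ji}+b_{ji})+c_{ij}d_{ji}.
\end{align*}

We sum over $i\ne j$. The first terms total at most $(M-1)\sum_i\|u_i\|^2\le(M-1)\alpha^2$. Every row of $\nabla^2V$ has Euclidean norm at most $M$, so $\sum_{i\ne j}c_{ij}^2\le M^2\alpha^2$ and hence $\sum_{i\ne j}b_{ij}^2\le M^2(\alpha+\beta)^2$. Add the diagonal terms, and use Cauchy--Schwarz and $M\ge1$:
\begin{align*}
\Big\|\sum_iD_ig_i\Big\|^2&\le M\alpha^2+(\beta+M\alpha+M\beta)^2+M\alpha\beta\\
&\le M^2(2\alpha^2+5\alpha\beta+4\beta^2)\le6M^2(\alpha^2+\beta^2).
\end{align*}
With \eqref{eq:ab}, this proves $K^2\le6M^2\tau$.

If $I\preceq\nabla^2V\preceq MI$, then \eqref{eq:bochner} gives $\sum_j\|\cL_jg\|^2\le M\|\cL g\|^2$ for $g\in C_c^\infty$. Hence
\[
\ip{f}{\cL g}=\sum_j\ip{D_jf}{\cL_jg}\le\Big(M\sum_j\|D_jf\|^2\Big)^{1/2}\|\cL g\|.
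\]
As $\cL C_c^\infty$ is dense in $L^2_0$, this shows that $\tau\le M$.

{\em Part 2.} Let $\Gamma_{ij}$ project onto the intersection of the ranges of $D_i$ and $D_j$, and let $\Gamma_{ij}'$ do the same for $E_i$ and $E_j$. Two closed subspaces have the same Friedrichs angle as their orthogonal complements \citep{deutsch1995}. That is, $\|D_iD_j-\Gamma_{ij}\|=\|E_iE_j-\Gamma_{ij}'\|$. The latter operator equals $(E_iE_j-E_{ij})(I-\Gamma_{ij}')$, so its norm is at most $r_{ij}$. Thus, for $i\neq j$,
\begin{equation} \label{eq:pair}
\left|\ip{D_ig_i}{D_jg_j}-\ip{\Gamma_{ij}g_i}{\Gamma_{ij}g_j}\right|\le r_{ij}d_{ii}d_{jj}.
\end{equation}
Summing, with $d=(d_{11},\ldots,d_{pp})^T$,
\begin{equation} \label{eq:upper}
\Big\|\sum_iD_ig_i\Big\|^2\le d^T(I+r)d+\sum_{i\ne j}\|\Gamma_{ij}g_i\|^2 .
\end{equation}
The right side is at most $(1+\|r\|_{\rm op})\alpha^2+\beta^2$, and \eqref{eq:ab} gives the claim. In a Markov random field, $r_{ij}=0$ unless $i$ and $j$ are neighbors. Since $r_{ij}\le1$, we have $\|r\|_{\rm op}\le\Delta$.

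{\em Part 3.} Let $\Theta=R^{-1}$ and $C_{ij}=\Theta_{ij}/(\Theta_{ii}\Theta_{jj})^{1/2}$. The maximal correlation of a Gaussian pair is the absolute value of its correlation, so $r_{ij}=|C_{ij}|$ for $i\ne j$. As the graph has no cycles, each of $I-r$ and $I+r$ is obtained from $C$ by conjugating with a diagonal matrix of signs. Therefore $I-r$ is positive definite, $\{(I-r)^{-1}\}_{ii}=\Theta_{ii}$, and
\[
d^T(I+r)d\le\|\Theta\|_{\rm op}\sum_id_{ii}^2/\Theta_{ii}.
\]
Apply \eqref{eq:pair} with all the functions equal to one $g$, and let $y_j=\|D_jg\|$. For each $i$,
\[
\|Lg\|^2\ge y^T(I-r)y+\sum_{j:j\ne i}\|\Gamma_{ij}g\|^2\ge\frac{\|D_ig\|^2}{\Theta_{ii}}+\sum_{j:j\ne i}\|\Gamma_{ij}g\|^2 .
\]
This gives $K_i^2\le\Theta_{ii}$. Taking $g=g_i$, summing over $i$ and comparing with \eqref{eq:upper} gives $K^2\le\|\Theta\|_{\rm op}$, since $\|\Theta\|_{\rm op}\ge1$. Theorem \ref{thm:vif} supplies the reverse inequalities. \qed

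\medskip
\noindent{\bf Proof of Theorem \ref{thm:suff}:} With the true conditionals, feature $j$ is updated at rate one, and the expected fall in $\hat f$ at such an update is $D_j\hat f$. The mean of $A_j$, as a function of the starting point, is therefore
\[
\int_0^Te^{-tL}D_j\hat f\,dt=(I-e^{-TL})G_j\hat f .
\]
This is within $K_j\|\hat f-f\|+K_jBe^{-T/\tau}$ of $G_jf$ in $L^2$.

Let $\mu_x$ and $\nu_x$ be the laws of a run from $x$, including its update times and indices, under the true and estimated conditionals. The number of updates of feature $j$ is Poisson with mean $T$. So under either law, $EA_j^2\le B^2(T+T^2)\le2B^2T^2$. Averaging $m$ runs thus contributes a root mean squared error of at most $\sqrt2BT/\sqrt m$.

By Cauchy--Schwarz, and the bound of squared Hellinger distance by Kullback--Leibler divergence,
\begin{align*}
\Big|\int A_j\,(d\mu_x-d\nu_x)\Big|^2&\le\int(\sqrt{d\mu_x}-\sqrt{d\nu_x})^2\int A_j^2(\sqrt{d\mu_x}+\sqrt{d\nu_x})^2\\
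&\le8B^2T^2\,\mbox{KL}(\mu_x\|\nu_x).
\end{align*}
The update schedule has the same law under both measures. Given the schedule, the true sampler started from $X\sim P$ has law $P$ before each update. The chain rule then gives $E\,\mbox{KL}(\mu_X\|\nu_X)=T\delta$. The triangle inequality completes the proof. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:nec}:} Write $x_j=(u_j,s_j,e_j)\in\{1,\ldots,q\}\times\{\pm1\}^2$. Let $\mathsf{H}$ be a $q\times q$ Hadamard matrix and set $f=s_1s_2\mathsf{H}_{u_1u_2}$. For $a\in\{\pm1\}^q$, let $P_{j,a}$ have density $1+f\,e_ja_{u_j}$ with respect to the uniform distribution. Let $\mathcal{P}_j$ consist of all the $P_{j,a}$.

Summing over $s_1$ or $s_2$ shows that the marginals are uniform. Under $P_{j,a}$ we have $f=e_ja_{u_j}$ almost surely. So $f$ has mean zero and variance one, and ignores the other feature. This proves part 2.

For mean-zero functions $g_1(x_1)$ and $g_2(x_2)$, we have $Eg_1g_2=q^{-2}\bar g_1^T\mathsf{H}\bar g_2$. Here $\bar g_i(u)$ is a signed average of $g_i(u,\cdot,\cdot)$, so $|\bar g_i|\le\sqrt q\,\|g_i\|$. Since $\|\mathsf{H}\|_{\rm op}=\sqrt q$, the maximal correlation is at most $q^{-1/2}$. Hence $E_1+E_2$ has norm at most $1+q^{-1/2}$ on $L^2_0$, and $\tau\le(1-q^{-1/2})^{-1}\le2$. This completes part 1.

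Finally, draw $a$ uniformly and then draw the sample from $P_{j,a}$. Conditionally on the $N$ values of $u_j$, if these are distinct, the sample has the same law as a sample from the uniform distribution. A repeat occurs with probability at most $N^2/(2q)$. The mixtures for $j=1$ and $j=2$ are therefore within $N^2/q$ in total variation. Any test between them has average error at least $1/2-N^2/(2q)$. \qed

\end{document}
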